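\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{Periodic Groups and Their Finite Simple Quotients}
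\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which sets of finite nonabelian simple groups occur as
the set of finite simple quotients of a finitely generated periodic
group. A set occurs if and only if it has finitely many members of
each rank. In that case the Cartesian product of its members is the
profinite completion of a finitely generated amenable periodic group.
If the members are projective special linear groups in a fixed
characteristic, the product is also the profinite completion of a
periodic group with property~(T). In particular, one periodic Kazhdan
group maps onto $\PSL_n(2)$ for every $n\geq3$, and an infinite
residually finite periodic Kazhdan group can have the same finite
quotients as a finitely generated amenable periodic group.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}\label{sec:introduction}

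In 1902 Burnside asked whether a finitely generated group must be
finite if it is periodic, that is, if each of its elements has finite
order. Schur proved this for complex linear groups. The first
counterexamples, found by Golod in 1964 \cite{Gol}, are $p$-groups and
so have no finite nonabelian simple quotients. Olshanskii and Osin
\cite{OO} asked whether an infinite finitely generated periodic group
can be residually finite simple. Schesler \cite{Sch} showed that it
can, using alternating groups. His answer leaves the following
classification problem, whose formulation is ours.

\begin{problem}\label{prob:main}
Which sets of finite nonabelian simple groups occur as the set of
finite simple quotients of a finitely generated periodic group? For
which classes $\mathcal C$ of such groups is there an infinite
finitely generated periodic group that is residually $\mathcal C$?
\end{problem}

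Throughout, $\cS$ denotes a set of pairwise nonisomorphic finite
nonabelian simple groups. We write $\prod\cS$ for their Cartesian
product and $\bigoplus\cS$ for its subgroup of finitely supported
elements. We use the classification of finite simple groups.

\begin{definition}
The \emph{rank} of $\Alt(n)$ is $n$. The rank of a simple group of Lie
type is that of the corresponding algebraic group, and the remaining
simple groups have rank zero. A group with several such descriptions
is given the least rank. We call $\cS$ \emph{rank-finite} if it has
only finitely many members of each rank.
\end{definition}

\begin{definition}[\cite{KN}]
A \emph{frame} in $\prod\cS$ is a finitely generated subgroup $G$
containing $\bigoplus\cS$ such that the induced map from the profinite
completion $\widehat G$ to $\prod\cS$ is an isomorphism.
\end{definition}

The finite simple quotients of a frame are exactly the members of
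$\cS$. Finitely generated subgroups of products of alternating groups
go back to B.~H.~Neumann \cite{Neu}. Without a periodicity
requirement, Kassabov and Nikolov \cite{KN} constructed frames in
products of alternating groups and of other simple groups of growing
rank, even allowing repeated factors. Kionke and Schesler \cite{KS}
constructed further frames, and found amenable groups with the same
profinite completion as groups with property~$(\tau)$. Infinite
residually finite $p$-groups with property~(T) come from Ershov's work
\cite{Ers}. Kassabov \cite{Kas} used elementary groups over
noncommutative rings to make special linear groups of unbounded rank
into expanders, and Ershov and Jaikin-Zapirain \cite{EJ} proved that
these elementary groups have property~(T).

In Section~\ref{sec:frames} we deduce from Schur's theorem that a set
as in Problem~\ref{prob:main} must be rank-finite. We also record a
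criterion for a subgroup to be a frame.

Section~\ref{sec:kazhdan} treats projective special linear groups in a
fixed characteristic. We construct finitely generated algebraic
algebras with prescribed large matrix quotients. The iterated matrix
amplification used for this is adapted from the construction of Yang,
Hou and Fang \cite[Section~4]{YHF} over $\mathbb C$, with modules over
a Golod algebra in place of their Clifford matrices. Nil algebras were
used earlier by Bell and Small \cite{BS} to obtain primitive algebraic
algebras. Theorem~\ref{thm:kazhdan} then gives periodic frames with
property~(T).

Section~\ref{sec:general} deals with all types and all
characteristics. As in \cite{Sch}, we adjoin permutations to a
periodic group in order to generate symmetric groups. We also adjoin
isometries of bounded order whose supports cannot be brought together
by a short word. Theorem~\ref{thm:main} solves
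Problem~\ref{prob:main}: the product $\prod\cS$ contains a periodic
frame if and only if $\cS$ is rank-finite, and the frame can be chosen
amenable. Corollary~\ref{cor:residual} gives the residual form of this
result, and Corollary~\ref{cor:pair} gives amenable and Kazhdan
periodic groups with the same profinite completion. Our references for
classical groups are \cite{Car,Tay}.

\section{Simple quotients of bounded rank and frames}\label{sec:frames}

\begin{lemma}[Schur, {\cite[Chapter~4]{Weh}}]\label{lem:schur}
Over any field $F$, a finitely generated periodic subgroup of
$\GL_N(F)$ is finite.
\end{lemma}

\begin{theorem}\label{thm:necessary}
If a finitely generated periodic group $G$ maps onto every member of
$\cS$, then $\cS$ is rank-finite.
\end{theorem}

\begin{proof}
Otherwise $\cS$ contains distinct groups $S_1,S_2,\ldots$ of Lie type
of the same rank. Their adjoint representations give embeddings
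$S_i\leq\GL_N(F_i)$ with $N$ independent of $i$. Fix epimorphisms
$G\to S_i$ and a nonprincipal ultrafilter $\omega$ on $\mathbb N$. We
obtain a homomorphism $G\to\GL_N(F)$, where $F$ is the ultraproduct of
the fields $F_i$.

By Lemma~\ref{lem:schur}, its kernel $H$ has finite index, so $H$ is
finitely generated. Each generator of $H$ has trivial image in $S_i$
for $\omega$-almost all $i$. Hence $|S_i|\leq[G:H]$ for infinitely
many $i$, a contradiction.
\end{proof}

The next criterion is of the kind used in \cite{KN,KS}. We include its
proof.

\begin{lemma}\label{lem:criterion}
Let $G\leq\prod\cS$ be finitely generated and project onto every
factor. Put $D=G\cap\bigoplus\cS$. If $G/D$ has no nontrivial finite
quotient, then $G$ is a frame.
\end{lemma}

\begin{proof}
For a finite subset $\cT\subseteq\cS$, the image of $G$ in $\prod\cT$
has every member of $\cT$ as a composition factor. It is therefore all
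of $\prod\cT$.

Fix $S\in\cS$. Since $S$ is not a quotient of $G/D$, some $g\in D$ has
a nontrivial $S$-coordinate. Let $\cT$ be the support of $g$. The
subgroup $G\cap\prod\cT$ is normalized by $G$, hence is normal in
$\prod\cT$. As it contains $g$, it contains $S$. Thus
$D=\bigoplus\cS$, and $G$ is dense in $\prod\cS$.

Let $\psi$ be a homomorphism from $G$ to a finite group. It kills all
factors outside some finite set $\cT$, namely all those whose order
exceeds that of the target. Write $G=(\prod\cT)\times G_1$, where
$G_1$ is the kernel of the projection to $\prod\cT$. The restriction
of $\psi$ to $G_1$ factors through
\[
 G_1\big/\bigoplus(\cS\setminus\cT)\cong G/D,
\]
so it is trivial. Thus $\psi$ factors through $\prod\cT$, which proves
$\widehat G=\prod\cS$.
\end{proof}

\begin{remark}\label{rem:discard}
If $\cT\subseteq\cS$ is finite and $G$ is a frame in
$\prod(\cS\setminus\cT)$, then $(\prod\cT)\times G$ is a frame in
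$\prod\cS$. This operation preserves periodicity, amenability and
property~(T). In the existence proofs we may therefore assume that
$\cS$ is infinite, and we may discard finitely many of its members. A
quantity depending on $S$ will be said to tend to infinity if it
exceeds any given bound for all but finitely many $S\in\cS$.
\end{remark}

\section{Algebraic algebras and frames with property (T)}
\label{sec:kazhdan}

Fix a prime $p$ and put $K=\mathbb F_p$. In this section algebras and
generated subalgebras are unital $K$-algebras. An invertible element
that is algebraic over $K$ generates a finite ring, and hence has
finite order.

\begin{lemma}[Golod, \cite{Gol}]\label{lem:golod}
There is an infinite-dimensional graded algebra
$C=\bigoplus_{n\geq0}C_n$, generated by two elements $x_1,x_2$ of
degree one, such that every square matrix over
$C_+=\bigoplus_{n\geq1}C_n$ is nilpotent.
\end{lemma}

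\begin{proof}
List as $b_1,b_2,\ldots$ the square matrices over
$K\langle x_1,x_2\rangle$ whose entries have zero constant term, and
let $s_i$ be the size of $b_i$. Choose $N_i\geq2$ with
\[
 \sum_{i\geq1}s_i^2\sum_{n\geq N_i}(2/3)^n<1/3.
\]
Define $C$ by taking as relations all homogeneous components of all
entries of the matrices $b_i^{N_i}$. If $r_n$ is the number of
relations of degree $n$, then $1-2t+\sum_n r_nt^n<0$ at $t=2/3$. The
Golod--Shafarevich inequality \cite{GS} states that
\[
 \Bigl(\sum_n(\dim C_n)t^n\Bigr)\Bigl(1-2t+\sum_nr_nt^n\Bigr)\geq1
\]
coefficientwise. If $C$ were finite-dimensional, evaluation at $t=2/3$
would give a contradiction.
\end{proof}

Fix $\ell\geq3$. Choose a nonzero linear functional $\varphi$ on
$C_\ell$ and extend it by zero to the other homogeneous components.
The set $J=\{a\in C:\varphi(Ca)=0\}$ is a graded left ideal containing
$C_n$ for $n>\ell$. Put
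\[
 W=C/J=W_0\oplus\cdots\oplus W_\ell,\qquad e=1+J,\qquad R_\ell=\dim W,
\]
and let $f\in W^*$ be induced by $\varphi$. By construction,
\begin{equation}\label{eq:cyclic}
 W=Ce,\qquad W^*=fC.
\end{equation}
Since $W_\ell\ne0$ and $W_{n+1}=C_1W_n$, all of $W_0,\ldots,W_\ell$
are nonzero. In particular $R_\ell\geq4$.

For $1\leq c\leq4$, choose a nonzero functional $f_c$ on
$W_{\ell+1-c}$. Let $e^*$ be the functional on $W_0=Ke$ with
$e^*(e)=1$. Extend these functionals by zero to the other components.
For $g\in W^*$, write $eg$ for the operator $w\mapsto g(w)e$.

By a \emph{tuple} in an algebra $B$ we mean
$y=(y_1,\ldots,y_5)\in B^5$ with $y_5^2=y_5$. Define
\begin{equation}\label{eq:theta}
 \Theta_\ell(y)=\Bigl(x_1\otimes1,\ x_2\otimes1,\ ef\otimes1,\
 \sum_{c=1}^4ef_c\otimes y_c,\ ee^*\otimes y_5\Bigr).
\end{equation}
This is a tuple in $\End(W)\otimes B=M_{R_\ell}(B)$, because $ee^*$ is
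an idempotent of rank one.

\begin{lemma}\label{lem:generate}
If $y$ generates $B$, then $\Theta_\ell(y)$ generates $M_{R_\ell}(B)$.
\end{lemma}

\begin{proof}
By \eqref{eq:cyclic}, the operators $a(ef)b$ with $a,b\in C$ span
$\End(W)$. The generated algebra therefore contains $M_{R_\ell}(K)$,
and so it equals $M_{R_\ell}(B')$ for a subalgebra $B'$ of $B$. The
functionals $f_1,\ldots,f_4$ are linearly independent, so the entries
of the fourth component have the same linear span as $y_1,\ldots,y_4$.
The fifth component gives $y_5\in B'$. Hence $B'=B$.
\end{proof}

Let $\mathcal P=K\langle X_1,\ldots,X_5\rangle$ be the free algebra.

\begin{lemma}\label{lem:uniform}
For every square matrix $a$ over $\mathcal P$, there are a nonzero
polynomial $\pi\in K[t]$ and an integer $\ell\geq3$ such that
$\pi\bigl(a(\Theta_\ell(y))\bigr)=0$ for every tuple $y$ in every
algebra $B$.
\end{lemma}

\begin{proof}
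Let $C^\sharp$ be obtained from $C$ by adjoining a generator $z$ with
the relations
\[
 z^2=z,\qquad zx_1=zx_2=0.
\]
Then $C^\sharp=C+Cz$. The subspace $C_+z$ is an ideal of square zero,
and $C_++C_+z$ is an ideal of codimension at most two. By
Lemma~\ref{lem:golod}, every square matrix over the latter ideal is
nilpotent. Thus every square matrix over $C^\sharp$ is algebraic.
Choose $0\ne\pi_0\in K[t]$ annihilating $a(x_1,x_2,0,0,z)$.

Write $\pi_0(a)=b'+b''$, where $b'$ collects the monomials that
contain neither $X_3$ nor $X_4$. The first, second and fifth
components of \eqref{eq:theta} satisfy the defining relations of
$C^\sharp$, since $e^*$ vanishes in positive degrees. It follows that
$b'(\Theta_\ell(y))=0$ for all $\ell$ and $y$.

Let $\delta\geq1$ bound the degrees of the entries of $b''$, and take
$\ell=2\delta+3$. Every monomial in an entry of $(b'')^2$ has a subword
$X_iwX_j$, where $i,j\in\{3,4\}$ and $w$ is a word in $X_1,X_2,X_5$ of
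length less than $2\delta$. Evaluate this subword at $\Theta_\ell(y)$
and let it act on $W\otimes B$. The factor $X_j$ maps into
$W_0\otimes B$, the word $w$ raises degrees by less than
$2\delta=\ell-3$, and $X_i$ vanishes on $W_n\otimes B$ for $n<\ell-3$.
Hence $b''(\Theta_\ell(y))^2=0$, and we may take $\pi=\pi_0^2$.
\end{proof}

List the square matrices over $\mathcal P$ as $a_1,a_2,\ldots$. We
choose integers $\ell_1,\ell_2,\ldots$ recursively and write
\[
 \Phi_j=\Theta_{\ell_1}\circ\cdots\circ\Theta_{\ell_j},\qquad
 D_j=R_{\ell_1}\cdots R_{\ell_j},
\]
with $\Phi_0$ the identity. Suppose that $\ell_1,\ldots,\ell_{i-1}$
have been chosen. By \eqref{eq:theta}, we have
$a_i(\Phi_{i-1}(y))=\widetilde a_i(y)$ for a square matrix
$\widetilde a_i$ over $\mathcal P$ that does not depend on $y$. Let
$\pi_i$ and $\ell_i$ be given by Lemma~\ref{lem:uniform} for
$\widetilde a_i$. For $j\geq i$, each value of $\Phi_j$ is a value of
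$\Phi_i$, and so
\begin{equation}\label{eq:annihilate}
 \pi_i\bigl(a_i(\Phi_j(y))\bigr)=0\qquad(j\geq i)
\end{equation}
for every tuple $y$.

\begin{proposition}\label{prop:algebra}
Let $(B_\lambda)$ be an infinite family of nonzero finite algebras,
with $B_\lambda$ generated by a tuple $y_\lambda$. Let $j(\lambda)$ be
positive integers, each value occurring only finitely often. Let
\[
 A\subseteq\prod_\lambda M_{D_{j(\lambda)}}(B_\lambda)
\]
be generated by the tuple with coordinates
$\Phi_{j(\lambda)}(y_\lambda)$, and let $\overline A$ be its quotient
by the ideal of finitely supported elements. Then the following hold.
\begin{enumerate}
 \item $A$ projects onto every factor.
 \item Every square matrix over $A$ is algebraic over $K$.
 \item $\overline A$ has no proper ideal of finite index.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) follows by iterating Lemma~\ref{lem:generate}.

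A square matrix over $A$ is the value of some $a_i$ at the generators.
By \eqref{eq:annihilate}, $\pi_i$ annihilates all but finitely many of
its coordinates. The remaining coordinates lie in finite rings. This
proves (2).

For (3), apply Lemma~\ref{lem:generate} repeatedly to the generating
tuple of $\mathcal P/(X_5^2-X_5)$. It shows that the matrix units of
$M_{D_i}(K)\otimes1$ are polynomials in $\Phi_i(y)$, with polynomials
that do not depend on $y$. Their values at the generators of $A$ form
a full system of matrix units at every coordinate with
$j(\lambda)\geq i$. Thus every nonzero quotient of $\overline A$
contains a copy of $M_{D_i}(K)$ for every $i$. Since $D_i\geq4^i$,
such a quotient is infinite.
\end{proof}

Let $\EL_n(R)$ denote the group generated by the elementary matrices
$e_{ij}(a)$ over a unital ring $R$. The ring $R$ has \emph{stable range
one} if $Ra+Rb=R$ implies that $a+yb$ is invertible for some $y\in R$.
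We need the following known results.

\begin{lemma}\label{lem:known}
Let $R$ be a unital associative ring.
\begin{enumerate}
 \item If $R$ is finitely generated, then $\EL_3(R)$ has
 property~\textup{(T)} \cite[Theorem~1.1]{EJ}, and the pair
 $(\EL_2(R)\ltimes R^2,R^2)$ has relative property~\textup{(T)}
 \cite{Kas}, \cite[Appendix~A]{EJ}.
 \item If $R$ is strongly $\pi$-regular, in particular if it is an
 algebraic algebra over a field, then it has stable range one
 \cite{Ara}.
 \item If $R$ has stable range one, then
 $\GL_3(R)\cap\EL_4(R)=\EL_3(R)$ \cite{Vas}.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:kazhdan}
Let $\cS$ be a rank-finite set of groups $\PSL_n(q)$, where every $q$
is a power of $p$. Then $\prod\cS$ contains a periodic frame with
property~\textup{(T)}.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:discard}, we may assume that $\cS$ is infinite and
that $n\geq9D_1^2$ for all its members. For $S=\PSL_n(q)$, let
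$j=j(S)$ be the largest integer with $9D_j^2\leq n$. Then $j(S)$ tends
to infinity. Write
\[
 n=3D_jk+r,\qquad 0\leq r<3D_j\leq k,
\]
and put $m=D_jk$. Let $B_S=M_k(\mathbb F_q)$. Take $y_1$ to be a cyclic
permutation matrix, $y_2$ a diagonal matrix unit, $y_3$ a scalar
generating $\mathbb F_q$, $y_4=0$, and $y_5$ an idempotent of rank $r$.
This tuple generates $B_S$.

Let $A\subseteq\prod_SM_m(\mathbb F_q)$ be the algebra of
Proposition~\ref{prop:algebra}, and let $\varepsilon$ be its fifth
generator. The $S$-coordinate of $\varepsilon$ is an idempotent of
rank $r$. Put $\eta=\operatorname{diag}(1,1,1,\varepsilon)$. In the
unit group of $\eta M_4(A)\eta$, consider the subgroups
\[
 E=\begin{pmatrix}\EL_3(A)&0\\0&\varepsilon\end{pmatrix},\qquad
 U=\begin{pmatrix}1&(A\varepsilon)^3\\0&\varepsilon\end{pmatrix},\qquad
 U^-=\begin{pmatrix}1&0\\(\varepsilon A)^3&\varepsilon\end{pmatrix},
\]
and let $G$ be the group they generate. The map $g\mapsto g+1-\eta$
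embeds $G$ in $\EL_4(A)$. By Proposition~\ref{prop:algebra}(2), $G$ is
periodic. By Proposition~\ref{prop:algebra}(1), its $S$-coordinate is
generated by all block elementary matrices for the partition
$n=m+m+m+r$, and so equals $\SL_n(q)$.

We claim that
\begin{equation}\label{eq:bounded}
 G=U^-UU^-UU^-E.
\end{equation}
Let $g\in G$ have last column $(b,d)^T$, with $b\in(A\varepsilon)^3$
and $d\in\varepsilon A\varepsilon$. If $(c,d')$ is the last row of
$g^{-1}$, then $cb+d'd=\varepsilon$. By Lemma~\ref{lem:known}(2), there
is $y\in\varepsilon A\varepsilon$ such that $d_1=d+ycb$ is invertible
in $\varepsilon A\varepsilon$. Put $b_0=(\varepsilon,0,0)^T$. Multiply
$g$ on the left, in turn, by the elements of $U^-,U,U^-,U$ with
off-diagonal blocks
\[
 yc,\qquad (b_0-b)d_1^{-1},\qquad (\varepsilon-d_1,0,0),\qquad -b_0.
\]
The last column becomes successively $(b,d_1)^T$, $(b_0,d_1)^T$,
$(b_0,\varepsilon)^T$ and $(0,\varepsilon)^T$. The resulting matrix lies
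in $U^-\operatorname{diag}(h,\varepsilon)$ for some
$h\in\GL_3(A)\cap\EL_4(A)$. Lemma~\ref{lem:known}(2) and (3) give
$h\in\EL_3(A)$, which proves \eqref{eq:bounded}.

We now use Shalom's bounded generation argument \cite{Sha}. For each
pair of indices from $\{1,2,3\}$, the map
$(h,u)\mapsto(h,u\varepsilon)$ gives a homomorphism
$\EL_2(A)\ltimes A^2\to G$, and $U$ is the product of two of the
resulting images of $A^2$. The same holds for $U^-$, with the opposite
ring in place of $A$. By Lemma~\ref{lem:known}(1), a unitary
representation of $G$ with almost invariant vectors has a unit vector
that is moved by less than $1/6$ by every element of $E\cup U\cup U^-$.
By \eqref{eq:bounded}, it is moved by less than $1$ by every element of
$G$. The vector of least norm in the closed convex hull of its orbit is
then nonzero and invariant. Thus $G$ has property~(T). In particular,
it is finitely generated.

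Let $\overline G$ be the image of $G$ in $\GL_4(\overline A)$, and let
$\psi$ be a homomorphism from $\overline G$ to a finite group. For
distinct $i,j\leq3$, the set
$\{a\in\overline A:\psi(e_{ij}(a))=1\}$ is an additive subgroup of
finite index. The relations $[e_{ij}(a),e_{jl}(b)]=e_{il}(ab)$ show that
it is an ideal and does not depend on $i,j$. By
Proposition~\ref{prop:algebra}(3), it is $\overline A$. Since
\[
 e_{i4}(a\varepsilon)=[e_{ij}(a),e_{j4}(\varepsilon)],\qquad
 e_{4i}(\varepsilon a)=[e_{4j}(\varepsilon),e_{ji}(a)],
\]
the homomorphism $\psi$ is trivial.

Finally, let $G^*$ be the image of $G$ in $\prod\cS$. It is periodic,
has property~(T), and projects onto every factor. The group
$G^*/(G^*\cap\bigoplus\cS)$ is a quotient of $\overline G$. Hence $G^*$
is a frame by Lemma~\ref{lem:criterion}.
\end{proof}

\section{Periodic frames for arbitrary simple groups}\label{sec:general}

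In this section we fix a group $Q=\langle a_1,\ldots,a_d\rangle$ and
finite groups $P_1,P_2,\ldots$, each with generators also denoted by
$a_1,\ldots,a_d$, subject to two conditions.
\begin{enumerate}
 \item[(Q1)] $Q$ is periodic and has no nontrivial finite quotient.
 \item[(Q2)] $|P_r|\to\infty$, and every relation among the generators
 of $Q$ holds in all but finitely many $P_r$.
\end{enumerate}

\begin{example}\label{ex:base}
Let $G$ be the frame given by Theorem~\ref{thm:kazhdan} for
$\cS_0=\{\PSL_n(2):n\geq3\}$. Since $\bigoplus\cS_0$ is dense in
$\widehat G$, the group $Q=G/\bigoplus\cS_0$ satisfies (Q1). Condition
(Q2) holds with $P_r=\PSL_{r+2}(2)$.

There is also an amenable choice. Nekrashevych \cite{Nek} constructed
an infinite finitely generated simple periodic group $Q$ of
intermediate growth that embeds in the topological full group of a
minimal subshift. It is amenable and satisfies (Q1). Such full groups
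are locally embeddable into finite groups by \cite{GM}. Thus, for each
$r$, the ball of radius $r$ in $Q$ admits an injection into a finite
group that preserves the products defined within the ball. The
subgroups $P_r$ generated by the images of $a_1,\ldots,a_d$ satisfy
(Q2). This second choice is needed only for the assertions about
amenability.
\end{example}

\subsection{Classical Groups and Generators of Small Support}

Let $\cS$ be infinite and rank-finite. After discarding finitely many
members, we may assume that each $S\in\cS$ is alternating or classical,
of rank as large as we wish. We attach to $S$ an integer $n$ and a
finite group $I$ containing $\Sym(n)$.

If $S=\Alt(n)$, put $I=\Sym(n)$. If $S$ is classical with natural
module $V$, let $I$ be $\GL(V)$ or the full isometry group of the
alternating, hermitian or quadratic form on $V$. Odd-dimensional
orthogonal groups in characteristic two are treated as symplectic
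groups. Choose a decomposition
\begin{equation}\label{eq:witt}
 V=V_0\oplus V_1\oplus\cdots\oplus V_n.
\end{equation}
In the linear case, $V_0=0$ and the other summands are lines. In the
other cases the sum is orthogonal, $V_1,\ldots,V_n$ are hyperbolic
planes, and $V_0$ is anisotropic of dimension at most two. After
choosing standard bases, we let $\Sym(n)$ permute $V_1,\ldots,V_n$ and
fix $V_0$ pointwise.

In all cases $n$ tends to infinity, and $\Omega=[I,I]$ is quasisimple
with $\Omega/Z(\Omega)=S$. For $\Sigma\subseteq\{1,\ldots,n\}$, put
$V_\Sigma=\bigoplus_{x\in\Sigma}V_x$. We write $\Omega(V_\Sigma)$ for
the corresponding derived group on $V_\Sigma$, acting trivially on the
other summands. In the presence of a form we use the same notation for
any nondegenerate subspace.

\begin{lemma}[Malle--Saxl--Weigel, \cite{MSW}]\label{lem:msw}
Every finite nonabelian simple group other than
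$\operatorname{PSU}_3(3)$ is generated by three involutions.
\end{lemma}

Suppose that $S$ is classical, and put $\Sigma=\{1,2,3,4\}$. The group
$\Omega(V_\Sigma)$ is one of
\[
 \SL_4(q),\qquad \operatorname{Sp}_8(q),\qquad
 \operatorname{SU}_8(q),\qquad \Omega_8^+(q).
\]
It is quasisimple, and the order of its center divides $8$. By
Lemma~\ref{lem:msw}, its simple quotient is generated by three
involutions. Let $t_1,t_2,t_3\in\Omega(V_\Sigma)$ be lifts of them.
Then $t_c^{16}=1$, and these lifts generate $\Omega(V_\Sigma)$ because
that group is perfect.

If $V_0=0$, put $t_0=1$. Otherwise, the orthogonal sum of $V_0$ and its
negative is hyperbolic of dimension at most four, so there is an
isometry $\iota$ from $V_0$ onto a subspace $V_0'\subseteq V_1\oplus V_2$.
Let $t_0\in I$ act as $\iota$ on $V_0$, as $\iota^{-1}$ on $V_0'$, and
as the identity on $(V_0\oplus V_0')^\perp$.

When $S$ is alternating, put $t_0=t_1=t_2=t_3=1$.

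\begin{lemma}\label{lem:classical}
The subgroup $\langle\Sym(n),t_0,t_1,t_2,t_3\rangle$ of $I$ contains
$\Omega$.
\end{lemma}

\begin{proof}
Only the classical case needs proof. The group $\Omega$ is generated by
its root elements with respect to \eqref{eq:witt}; see
\cite[Sections~11.3 and~14.5]{Car}. Each root element is supported on
$V_0\oplus V_x\oplus V_y$ for some $x\ne y$. After conjugation by
$\Sym(n)$, we may take $\{x,y\}=\{3,4\}$.

The given subgroup contains
$t_0\Omega(V_\Sigma)t_0=\Omega(t_0V_\Sigma)$, and $t_0V_\Sigma$ contains
$V_0\oplus V_3\oplus V_4$. A root element supported there belongs to
$\Omega(t_0V_\Sigma)$. Indeed, it has determinant one, and in the
orthogonal case it is a Siegel transformation.
\end{proof}

\subsection{Permutations and Distant Supports}

For each $S$, put $P=P_r$, where $r\leq n$ is the largest index with
$|P_r|^2\leq n$. Then $r$ and $|P|$ tend to infinity. Discard the
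finitely many $S$ for which no such index exists or $|P|<17$. Write
\[
 n=k|P|+h,\qquad 0\leq h<|P|\leq k,
\]
and identify $\{1,\ldots,n\}$ with
\[
 X=\bigl(P\times\{1,\ldots,k\}\bigr)\sqcup\{z_1,\ldots,z_h\}.
\]
Let $P$ act by left multiplication on the first coordinate and fix each
$z_i$. In this way $P\leq\Sym(X)\leq I$.

Define the distance between $u,u'\in P$ to be the word length of
$u'u^{-1}$. Choose distinct $u_1,u_2,u_3,u_4\in P$ whose least mutual
distance $\rho$ is as large as possible. By maximality, $P$ is covered
by three balls of radius $\rho$. Hence $\rho$ tends to infinity. Define
permutations
\begin{equation}\label{eq:permutations}
 \begin{aligned}
 \tau&=\prod_{i=1}^{k-1}\bigl((u_1,i)\ (u_2,i+1)\bigr)
       \prod_{i=1}^{h}\bigl((u_3,i)\ z_i\bigr),\\
 \sigma_b&=\bigl((u_4,1)\ (a_bu_4,1)\bigr)\qquad(1\leq b\leq d),
 \end{aligned}
\end{equation}
where $\sigma_b=1$ if $a_b=1$ in $P$. The transpositions in $\tau$ are
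disjoint. For $0\leq c\leq3$, put
\[
 \Sigma_c=\{u_4\}\times\{4c+2,\,4c+3,\,4c+4,\,4c+5\}.
\]
Choose $\gamma_c\in\Sym(X)$ with $\gamma_c\Sigma=\Sigma_c$, and set
$s_c=\gamma_ct_c\gamma_c^{-1}$. Finally, let $Y$ be the list
\[
 \tau,\ \sigma_1,\ldots,\sigma_d,\ s_0,s_1,s_2,s_3.
\]

\begin{lemma}\label{lem:onto}
The subgroup of $I$ generated by $P$ and $Y$ contains $\Omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:classical}, it is enough to show that
$H=\langle P,\tau,\sigma_1,\ldots,\sigma_d\rangle$ equals $\Sym(X)$.
The group $H$ is transitive by \eqref{eq:permutations}. Write $x\sim y$
if $x=y$ or $(x\ y)\in H$. This is an $H$-invariant equivalence
relation. Conjugating $\sigma_b$ by $g\in P$ gives
$(gu_4,1)\sim(ga_bu_4,1)$. Since the $a_b$ generate $P$, the set
$P\times\{1\}$ lies in one class.

This class is preserved by $P$ and by each $\sigma_b$. It is also
preserved by $\tau$, which fixes $(u_4,1)$. By transitivity it is all of
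$X$, so $H$ contains every transposition.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\ell\geq0$, and let $\beta$ be the number of words of length at
most $\ell+1$ in $a_1^{\pm1},\ldots,a_d^{\pm1}$. Let $L\leq I$ be
generated by the elements $gyg^{-1}$, where $y\in Y$ and $g\in P$ has
length at most $\ell$. If $\rho>2\ell+2$, then $L$ embeds in a direct
product of copies of $\Sym(\beta+1)$ and $\mathbb Z/16\mathbb Z$.
\end{lemma}

\begin{proof}
Let $B_i\subseteq P$ be the ball of radius $\ell+1$ about $u_i$. These
four balls are disjoint and have at most $\beta$ elements each. Below,
$g$ ranges over the elements of $P$ of length at most $\ell$.

Let $L_1$ be generated by the conjugates $g\tau g^{-1}$ and
$g\sigma_bg^{-1}$. Each nontrivial orbit of $L_1$ on $X$ is contained in
one of the sets
\[
 \{(gu_1,i),(gu_2,i+1)\},\qquad
 (B_3\times\{i\})\cup\{z_i\},\qquad B_4\times\{1\}.
\]
Thus $L_1$ embeds in a product of copies of $\Sym(\beta+1)$. This
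settles the alternating case. Note that $L_1$ fixes
$B_4\times\{2,\ldots,k\}$ pointwise.

In the classical case, the sets $g\Sigma_c$ lie in
$B_4\times\{2,\ldots,k\}$. They are disjoint for distinct pairs
$(g,c)$, because $P$ acts freely on itself. For $1\leq c\leq3$, the
element $gs_cg^{-1}$ is supported on $V_{g\Sigma_c}$ and has order
dividing $16$. These elements therefore generate a finite abelian group
$L_2$ of exponent dividing $16$.

Let $L_3$ be generated by the conjugates $gs_0g^{-1}$. If $V_0\ne0$,
such a conjugate interchanges $V_0$ and
$g\gamma_0V_0'\subseteq V_{g\Sigma_0}$ by means of the isometry
$g\gamma_0\iota$. Use these isometries to identify the mutually
orthogonal spaces $g\gamma_0V_0'$ with $V_0$. Then $L_3$ permutes at
most $\beta+1$ copies of $V_0$ and fixes their orthogonal complement
pointwise. Hence $L_3$ embeds in $\Sym(\beta+1)$.

The groups $L_1,L_2,L_3$ are supported on disjoint sets of summands of
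\eqref{eq:witt}. It follows that $L=L_1\times L_2\times L_3$.
\end{proof}

\subsection{The Diagonal Product and Its Finite Quotients}

We now indicate the dependence on $S$ by a subscript. Let
\[
 \Gamma\leq\prod_{S\in\cS}I_S
\]
be generated by the $2d+5$ elements whose coordinates are
$a_1,\ldots,a_d$ and the members of $Y$. We keep the same names for
these generators. Put $D=\Gamma\cap\bigoplus_SI_S$ and
$\overline\Gamma=\Gamma/D$. By (Q2), the subgroup
$\overline Q=\langle a_1,\ldots,a_d\rangle$ of $\overline\Gamma$ is a
quotient of $Q$. Let $N\leq\overline\Gamma$ be generated by the
$\overline Q$-conjugates of the members of $Y$. Then $N$ is normal and
$\overline\Gamma=N\overline Q$.

\begin{proposition}\label{prop:periodic}
The group $N$ is locally finite. The group $\Gamma$ is periodic, and it
is amenable if $Q$ is amenable.
\end{proposition}

\begin{proof}
For $\ell\geq0$, let $\Lambda_\ell\leq\Gamma$ be generated by the
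conjugates of the members of $Y$ by words of length at most $\ell$ in
the $a_b^{\pm1}$. The images of these groups in $\overline\Gamma$ form
an increasing sequence with union $N$.

Fix $\ell$, and let $\cT$ be the finite set of those $S$ with
$\rho_S\leq2\ell+2$. By Lemma~\ref{lem:local}, the image of
$\Lambda_\ell$ in $\prod_{S\notin\cT}I_S$ embeds in a Cartesian power of
the finite group $\Sym(\beta+1)\times\mathbb Z/16\mathbb Z$. A finitely
generated group has only finitely many homomorphisms to a given finite
group, so this image is finite. The image of $\Lambda_\ell$ in
$\overline\Gamma$ is a quotient of it. Hence $N$ is locally finite.

The group $D$ is also locally finite, and $\overline\Gamma/N$ is a
quotient of $Q$. Periodicity and amenability pass to quotients and
extensions, and locally finite groups have both properties.
\end{proof}

\begin{proposition}\label{prop:frame}
There is a cofinite subset $\cS'\subseteq\cS$ such that a subgroup of
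finite index in $\Gamma$ maps onto a frame in $\prod\cS'$.
\end{proposition}

\begin{proof}
Let $M$ be the normal closure of $\overline Q$ in $\overline\Gamma$. It
is generated by homomorphic images of $Q$, so by (Q1) it has no
nontrivial finite quotient. The group $\overline\Gamma/M$ is finitely
generated and is a quotient of $N$. By
Proposition~\ref{prop:periodic}, it is finite.

Since $\Gamma$ is finitely generated and periodic, $[\Gamma,\Gamma]$ has
finite index. Let $\Gamma_1$ be its intersection with the preimage of
$M$. Then $\Gamma_1$ is a normal subgroup of finite index in $\Gamma$,
it is finitely generated, and it lies in $\prod_S\Omega_S$. Its image in
$\overline\Gamma$ is a subgroup of finite index in $M$, and therefore
equals $M$.

By Lemma~\ref{lem:onto}, the projection of $\Gamma$ to $I_S$ contains
$\Omega_S$. The projection of $\Gamma_1$ is thus a normal subgroup of
$\Omega_S$ of index at most $[\Gamma:\Gamma_1]$. A proper normal
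subgroup of the quasisimple group $\Omega_S$ is central and has index at
least $|S|$. Consequently $\Gamma_1$ projects onto $\Omega_S$ for every
member of
\[
 \cS'=\{S\in\cS:|S|>[\Gamma:\Gamma_1]\}.
\]
Let $G$ be the image of $\Gamma_1$ in $\prod\cS'$. It projects onto
every factor, and $G/(G\cap\bigoplus\cS')$ is a quotient of
$\Gamma_1/(\Gamma_1\cap D)\cong M$. By Lemma~\ref{lem:criterion}, $G$ is
a frame.
\end{proof}

We can now answer Problem~\ref{prob:main}.

\begin{theorem}\label{thm:main}
For a set $\cS$ of pairwise nonisomorphic finite nonabelian simple
groups, the following are equivalent.
\begin{enumerate}
 \item Some finitely generated periodic group maps onto every member of
 $\cS$.
 \item $\cS$ is the set of all finite simple quotients of some finitely
 generated periodic group.
 \item $\prod\cS$ is the profinite completion of a finitely generated,
 residually finite, amenable periodic group.
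 \item $\cS$ has only finitely many members of each rank.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate, and
$(1)\Rightarrow(4)$ is Theorem~\ref{thm:necessary}. Assume (4). If $\cS$
is finite, the group $\prod\cS$ itself satisfies (3). Otherwise, carry
out the construction above with the amenable group $Q$ of
Example~\ref{ex:base}. Propositions~\ref{prop:periodic}
and~\ref{prop:frame} give an amenable periodic frame for a cofinite
subset of $\cS$. Remark~\ref{rem:discard} gives one for $\cS$.
\end{proof}

\begin{corollary}\label{cor:residual}
Let $\mathcal C$ be a class of finite nonabelian simple groups. There is
an infinite finitely generated periodic group that is residually
$\mathcal C$ if and only if the ranks of the members of $\mathcal C$ are
unbounded.
\end{corollary}

\begin{proof}
If the ranks are unbounded, choose an infinite set $\cS$ of members with
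distinct ranks and apply Theorem~\ref{thm:main}(3). If the ranks are
bounded, then by Theorem~\ref{thm:necessary} a finitely generated
periodic group maps onto only finitely many members of $\mathcal C$, up
to isomorphism, and onto each in only finitely many ways. If it is
residually $\mathcal C$, it is therefore finite.
\end{proof}

\begin{corollary}\label{cor:pair}
There are infinite, finitely generated, residually finite periodic
groups $G$ and $H$ such that $G$ has property~\textup{(T)}, $H$ is
amenable, and
\[
 \widehat G\cong\widehat H\cong\prod_{n\geq3}\PSL_n(2).
\]
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:kazhdan} and~\ref{thm:main} to
$\cS=\{\PSL_n(2):n\geq3\}$.
\end{proof}

\begin{remark}
We do not know whether Theorem~\ref{thm:kazhdan} extends to every
rank-finite set. We have also not determined the multiplicities with
which the factors may be repeated in Theorem~\ref{thm:main}(3).
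\end{remark}

\end{document}
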